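\documentclass[reqno,12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\newcommand\RS{\mathrm{RS}}
\newcommand\dR{\mathrm{dR}}
\newcommand\goe{\mathfrak g}
\newcommand\e{\varepsilon}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Cheeger--M\"uller theorem for rank two distributions]{A Cheeger--M\"uller theorem for generic rank two distributions in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

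\begin{abstract}
We compare the analytic torsion of the Rumin complex of a generic rank two distribution with the Ray--Singer torsion, on every closed 5-manifold and for every flat vector bundle. The logarithm of their quotient is the integral of a local density. In particular, the relative torsions of unitary representations are topological. The comparison holds for all filtered manifolds whose osculating algebras have pure cohomology. We also show that the local term cannot be omitted: for every generic rank two distribution, the quotient takes all positive values as the graded metric varies.
\end{abstract}

\keywords{Analytic torsion; Rumin complex; (2,3,5) distribution; Cheeger--M\"uller theorem; sub-Riemannian limit; non-commutative residue}
\subjclass[2020]{58J52 (primary) and 53C17, 58A30, 58J35, 58J42}

\maketitle

\section{Introduction}

By the Cheeger--M\"uller theorem \cite{Ch79,M78,BZ92}, the analytic torsion of the de~Rham complex \cite{RS71} agrees with the Reidemeister torsion. Rumin and Seshadri \cite{RS12} defined a hypoelliptic analogue on contact manifolds, and Haller \cite{H22} extended their construction to other filtered manifolds, notably to generic rank two distributions in dimension five. In this paper we determine how this torsion is related to the classical one.

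Let $M$ be a closed 5-manifold. A rank two subbundle $\mathcal D\subseteq TM$ is called generic if $[\mathcal D,\mathcal D]$ has rank three and $[\mathcal D,[\mathcal D,\mathcal D]]=TM$. The graded bundle $\mathfrak tM=\mathfrak t^{-3}M\oplus\mathfrak t^{-2}M\oplus\mathfrak t^{-1}M$ of this filtration is a bundle of Lie algebras. Its typical fiber $\goe$ has a basis with non-trivial brackets
\[
[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_2,X_3]=X_5.
\]
We write $G$ for the corresponding simply connected group.

Let $F$ be a flat complex vector bundle and put $E^q=\mathcal H^q(\mathfrak tM)\otimes F$, where $\mathcal H^q$ is the fiberwise Lie algebra cohomology. The Rumin complex \cite{R99,R01} consists of differential operators $D_q\colon\Gamma^\infty(E^q)\to\Gamma^\infty(E^{q+1})$ and computes $H^*(M;F)$. The bundles $E^q$ have weights $N_q=0,1,4,6,9,10$, and $D_q$ has Heisenberg order $k_q=N_{q+1}-N_q$. Choose a graded Euclidean metric $g$ on $\mathfrak tM$, a Hermitian metric $h$ on $F$, and positive integers $a_q$ such that $\kappa=a_qk_q$ is independent of $q$. Then
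\[
\Delta_q=(D_{q-1}D_{q-1}^*)^{a_{q-1}}+(D_q^*D_q)^{a_q}
\]
is a Rockland operator of order $2\kappa$. The analytic torsion of \cite{H22} is the norm
\begin{equation}\label{E:def}
\|-\|_{g,h}=\exp\Bigl(-\frac1{2\kappa}\sum_q(-1)^qN_q\,\zeta_{\Delta_q}'(0)\Bigr)\,|-|_{g,h}
\end{equation}
on the line $\sdet H^*(M;F)=\bigotimes_q(\det H^q(M;F))^{(-1)^q}$. Here $\zeta_{\Delta_q}$ is the zeta function of the non-zero eigenvalues, and $|-|_{g,h}$ is induced by the $L^2$ inner product on $\ker\Delta$. In odd dimensions the Ray--Singer norm on this line does not depend on any metric \cite{BZ92}. We study the quotient
\[
R(g,F,h):=\|-\|_{g,h}\big/\|-\|_\RS.
\]

So far, results on $R$ have been confined to nilmanifolds $G/\Gamma$ with invariant $\mathcal D$ and $g$ and parallel $h$. According to \cite[Theorem~1.3]{H22}, $R$ is a universal constant for line bundles and lattices with two generators. Using harmonic analysis on $G$, Haller \cite{H23a,H23b} later proved $R=1$ for all lattices and all unitary representations. Both \cite{H22} and \cite{H23b} raise the problem of expressing $\log R$ as a local integral on general manifolds. Our first theorem solves it. For $\e>0$, let $g_\e$ be the graded metric which equals $\e^{-2p}g$ on $\mathfrak t^{-p}M$.

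\begin{theorem}\label{T:235}
Let $\mathcal D$ be a generic rank two distribution on a closed 5-manifold $M$. For every graded metric $g$, every flat bundle $F$, and every Hermitian metric $h$,
\[
\|-\|_{g,h}=\exp\Bigl(\int_M\ell\Bigr)\cdot\|-\|_\RS,
\]
where $\ell$ is a smooth density whose value at $x$ only depends on a finite jet of $(\mathcal D,g,F,h)$ at $x$. It does not change if $g$ is replaced by $g_\e$. If $h$ is parallel, then $\ell$ is $\rk(F)$ times the density associated with the trivial line bundle.
\end{theorem}

\begin{corollary}\label{C:unitary}
Suppose $h$ is parallel.
\begin{enumerate}[(a)]
\item We have $R(g,F,h)=R(g,\C,1)^{\rk F}$. Hence the quotient of the torsions of two unitary flat bundles of equal rank does not depend on $\mathcal D$ or $g$, and equals the quotient of their Reidemeister torsions.
\item If $(M,\mathcal D,g)$ is locally isomorphic to $G$ with an invariant distribution and an invariant graded metric, then $R(g,F,h)=1$.
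\end{enumerate}
\end{corollary}

Part (b) contains the results on nilmanifolds quoted above.

The definition \eqref{E:def} makes sense on every closed filtered manifold whose osculating algebras have pure cohomology of locally constant dimension \cite[Section~3]{H22}, and we will work in this generality. If $n$ denotes the homogeneous dimension, then by \cite[Theorem~1]{DH20},
\begin{equation}\label{E:heat}
e^{-t\Delta}(x,x)\sim\sum_{j\geq0}t^{(j-n)/2\kappa}p_j(x),\qquad t\to0.
\end{equation}
Let $N$ denote multiplication by the weight $N_q$ on $E^q$.

\begin{theorem}\label{T:general}
Let $M$ be a closed filtered manifold of odd dimension whose osculating algebras have pure cohomology of locally constant dimension, and let $S\colon\mathfrak tM\to TM$ be a splitting of the filtration. Then the conclusions of Theorem~\ref{T:235} hold, with $\ell(x)$ depending on a finite jet of the filtration and of $(g,S,F,h)$. Moreover,
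\begin{equation}\label{E:vanish}
\int_M\str(Np_n)=0.
\end{equation}
\end{theorem}

For contact manifolds and unimodular holonomy, the locality of $\log R$ is a theorem of Albin and Quan \cite[Corollary~3]{AQ22}. The integral in \eqref{E:vanish} is an invariant of the filtered manifold and $F$ whose vanishing was left open in \cite[Section~3.4]{H22}. Even dimensions are treated in Remark~\ref{R:even}.

The nilmanifolds suggest that one might always have $R=1$. This is false. A sub-Riemannian metric $\gamma$ on $\mathcal D$ and a pair $c=(c_2,c_3)$ of positive numbers determine a graded metric $g$ extending $\gamma$ by
\[
g(X_3,X_3)=c_2\det\bigl(\gamma(X_i,X_j)\bigr),\qquad
g([X_i,X_3],[X_j,X_3])=c_3\,g(X_3,X_3)\,\gamma(X_i,X_j),
\]
where $i,j=1,2$. We denote the corresponding quotient by $R^c(\gamma,h)$.

\begin{theorem}\label{T:sharp}
Let $\mathcal D$ be any generic rank two distribution on a closed 5-manifold, $\gamma$ a sub-Riemannian metric, and $F\neq0$ a flat bundle with Hermitian metric $h$.
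\begin{enumerate}[(a)]
\item There is a metric $\gamma'$ conformal to $\gamma$ such that $c\mapsto R^c(\gamma',h)$ takes every positive value.
\item The points $(\log c_2,\log c_3)$ for which $R^c(-,h)$ is constant on the conformal class of $\gamma$ are contained in a line.
\item There is at most one $c$ for which $R^c(e^f\gamma,e^{f'}h)$ is independent of the real functions $f$ and $f'$.
\end{enumerate}
\end{theorem}

Thus the anomaly in \cite[Theorem~1.1]{H22} is non-trivial for every normalization $c$, with at most one exception. We do not decide whether an exceptional normalization exists. In particular, we do not exclude that the choice $c=(4,3)$ made in \cite{H22} is exceptional.

As in \cite{R00,AQ22}, the proof of Theorem~\ref{T:general} uses the sub-Riemannian limit $g_\e$, but we do not follow the small eigenvalues of the Hodge Laplacian as $\e\to0$. Instead, we truncate both complexes and form the mapping cone of Rumin's homotopy equivalence. The Laplacian of this cone is invertible uniformly in $\e$, and therefore its determinant has a local expansion. Comparing torsions through a mapping cone is the idea behind the relative torsion of Carey, Mathai and Mishchenko, see \cite{BFK01}. The algebra of smoothing operators we use is defined by commutator estimates in the manner of Beals. Related functional calculi have been developed by Mohsen \cite{Mo22} for Connes' tangent groupoid and by Fischer and Mikkelsen \cite{FM24} for nilmanifolds.

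The paper is organized as follows. Section~\ref{S:limit} provides the local expansions. In Section~\ref{S:comp} we apply them to the cone and prove Theorem~\ref{T:general}. In Section~\ref{S:five} we return to dimension five and prove the remaining statements.

\section{Local expansions in the sub-Riemannian limit}\label{S:limit}

In this section we show that smoothing operators built from the Rumin complex and the de~Rham complex of $g_\e$ have local expansions along the diagonal. The main result is Proposition~\ref{P:local}.

Throughout, $M$ is a closed filtered manifold of depth $r$ whose osculating algebras have pure cohomology of locally constant dimension. We refer to the filtration together with $(g,S,F,h)$ as the \emph{data}. The torsion does not depend on the numbers $a_q$, so we may assume $2\kappa\geq r$. All bundles carry fixed metrics and unitary connections preserving their gradings. The word \emph{bounded} always means uniformly in $\e\in(0,1]$ and in the base point $x\in M$.

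\subsection{The rescaled complexes}\label{SS:complexes}

We use $S$ to regard $g_\e$ as a Riemannian metric and to identify $\Omega^*(M;F)$ with the sections of $\Lambda^*\mathfrak t^*M\otimes F$. If $\mu$ is the volume density of $g$, then that of $g_\e$ is $\e^{-n}\mu$. Let $N$ be the derivation of $\Lambda^*\mathfrak t^*M$ acting by $p$ on $(\mathfrak t^{-p}M)^*$. Purity means that it acts on $\mathcal H^q(\mathfrak tM)$ by a scalar $N_q$.

Let $X_i$ be a local graded orthonormal frame with weights $w_i\geq1$ and dual coframe $\xi^i$. Then
\[
d=\partial+b,\qquad b=\sum_i\xi^i\wedge\nabla_{X_i}+b_0,
\]
where $\partial$ is the Chevalley--Eilenberg differential and the bundle map $b_0$ strictly raises the weight. Let $\iota$ and $\pi$ be the inclusion of and the orthogonal projection onto $E=\ker\partial\cap\ker\partial^*$, and let $\eta$ be the pseudoinverse of $\partial$. As $\eta b$ is nilpotent, we have differential operators
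\[
L=(1+\eta b)^{-1}\iota,\qquad J=\pi(1+b\eta)^{-1},\qquad Q=(1+\eta b)^{-1}\eta,\qquad D=\pi dL.
\]
The homological perturbation lemma \cite{Cr04} gives Rumin's homotopy equivalence,
\begin{equation}\label{E:HPL}
dL=LD,\qquad Jd=DJ,\qquad JL=1,\qquad1-LJ=dQ+Qd.
\end{equation}
Since $\partial^*L=0$, $\partial^*dL=0$ and $\pi L=1$, these are the operators $L$ and $D$ of \cite[Section~3.1]{H22}. By loc.\ cit., neither $D$ nor the isomorphism which $L$ induces in cohomology depends on $g$ or $S$.

A \emph{semiclassical operator} is a finite sum $\sum_{j\geq0}\e^jP_j$, where $P_j$ is a differential operator of Heisenberg order at most $j$. The map $\e^N$ is a fiberwise isometry from the metric induced by $g_\e$ to the one induced by $g$. We put $d_\e=\e^Nd\e^{-N}$ and define $D_\e,L_\e,J_\e,Q_\e$ in the same way. The formulas above show that all five are semiclassical. The two Laplacians associated with $g_\e$ become
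\[
\Delta^\dR_\e=d_\e d_\e^*+d_\e^*d_\e\qquad\text{and}\qquad\Delta_\e=\e^{2\kappa}\Delta.
\]

Suppose densities $\alpha_\e$ on $M$ have been assigned to every set of data. We say that they have a \emph{local expansion} if
\[
\alpha_\e\sim\sum_{j\geq0}\e^{j-n}\alpha_j,\qquad\e\to0,
\]
uniformly on $M$, where each $\alpha_j$ is smooth and $\alpha_j(x)$ only depends on a finite jet of the data at $x$. Here data on different manifolds are compared by means of local diffeomorphisms and local flat trivializations.

\subsection{Uniform estimates}\label{SS:est}

Consider coordinates $v_i$ centered at $x$ such that $\partial_i=X_i$ at $x$. For a multi-index, write $w(\alpha)=\sum w_i\alpha_i$. We say that $\sum_\alpha c_\alpha(v)\partial^\alpha$ has \emph{weight at most $j$ at $x$}, where $j\in\Z$, if the Taylor series of $c_\alpha$ only contains monomials $v^\beta$ with $w(\alpha)-w(\beta)\leq j$. Weights add under composition and are preserved by taking adjoints. The coordinates are \emph{privileged} if each $X_i$ has weight at most $w_i$. The exponential coordinates of the frame have this property \cite[Section~6]{CP17}. Using finitely many frames, we fix such coordinates for every $x$, all defined on one small ball $B$. Cramer's rule shows that $\partial_i=\sum_jc_{ij}X_j$ with functions $c_{ij}$ of weight at most $w_i-w_j$.

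In the \emph{rescaled coordinates} $u\in B$, given by $v_i=\e^{w_i}u_i$, the vector fields $\e^{w_i}X_i$ form a frame which is smooth in $(x,\e,u)$ up to $\e=0$. Hence the metrics $g_\e$ have uniformly bounded geometry, and in these coordinates $\Delta_\e^\dR$ is a smooth family of Laplace type operators for $\e\in[0,1]$.

From now on $A$ denotes either $\Delta^\dR_\e$ or $\Delta_\e$. A \emph{word} is a possibly empty product
\[
Y=(\e^{p_1}\nabla_{Z_1})\cdots(\e^{p_l}\nabla_{Z_l}),\qquad Z_i\in\Gamma^\infty(T^{-p_i}M),\quad1\leq p_i\leq r.
\]
If $A=\Delta_\e^\dR$, we put $\deg Y=l$ and $\nu=2$. If $A=\Delta_\e$, we put $\deg Y=\sum p_i$ and $\nu=2\kappa$.

\begin{lemma}\label{L:basic}
If $s\in\mathbb N_0$ and $\deg Y\leq\nu s$, then $Y(1+A)^{-s}$ is bounded on $L^2$.
\end{lemma}

\begin{proof}
For $\Delta^\dR_\e$ this is the elliptic estimate in bounded geometry. For $\Delta_\e$, write $Y=\e^jP$ with $P$ of Heisenberg order at most $j\leq2\kappa s$. By \cite[Theorem~2]{DH20}, the operator $P(1+\Delta)^{-j/2\kappa}$ has order zero in the Heisenberg calculus, so it is bounded on $L^2$ \cite{DH17}. Thus
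\[
\|Yu\|\leq C\|(\e^{2\kappa}+A)^{j/2\kappa}u\|\leq C\|(1+A)^su\|.\qedhere
\]
\end{proof}

Let $\chi\in C_c^\infty(B,[0,1])$ equal one near the origin, and let $e$ be a common multiple of the $w_i$. We define a weight function on $M$, depending on $(x,\e)$, by
\[
\rho^{2e}=1+\e^{-2e}\Bigl(\chi\sum_iv_i^{2e/w_i}+1-\chi\Bigr).
\]
If a function $c$ has weight at most $-l\leq0$ at $x$, then $|\e^{-l}c|\leq C\rho^l$ by Taylor's theorem. Hence $|Y\rho^{2e}|\leq C\rho^{2e-1}$ for non-empty words, and the chain rule gives
\begin{equation}\label{E:rho}
|Y\rho|\leq C\qquad\text{for every non-empty word $Y$.}
\end{equation}

We call a finite sum $\sum c_YY$ \emph{tame} if the coefficients $c_Y$, which are bundle maps depending on $(x,\e)$, are bounded together with their derivatives by all words. Tame operators are closed under products and adjoints, and may equally be written with coefficients on the right. By \eqref{E:rho}, they are preserved, without increase of degree, by $\ad_\rho=[\rho,-]$ and by conjugation with powers of $\rho$. Semiclassical operators are tame, and $A$ is tame of degree $\nu$.

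Let $\mathcal P$ denote the algebra of finite sums $\sum_{j\in\Z}\e^jP_{j,x}$, where the $P_{j,x}$ are differential operators on $M$, independent of $\e$, of bounded order, with coefficients bounded in $C^\infty$, and of weight at most $j$ at $x$. It contains the semiclassical operators. For each $P\in\mathcal P$ there is $t$ such that
\begin{equation}\label{E:Ptame}
\rho^aP\rho^{-a-t}\quad\text{is tame for all $a\in\Z$.}
\end{equation}
Near $x$, this follows by substituting $\partial_i=\sum c_{ij}X_j$ and using the Taylor estimate above. Away from $x$ it is clear, since $\e^{-1}\leq C\rho$ there.

Let $\mathcal E=\chi\sum w_iv_i\partial_i$ be the Euler vector field at $x$, and consider the derivation
\[
\delta K:=\partial_\e K+\e^{-1}[\nabla_{\mathcal E},K].
\]
If $P$ has weight at most $j$, then $jP+[\nabla_{\mathcal E},P]$ has weight at most $j-1$. Consequently,
\begin{equation}\label{E:deltaP}
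\delta\mathcal P\subseteq\mathcal P.
\end{equation}

For $s,a\in\Z$, let $W^{s,a}$ be the space with norm $\|(1+A)^s\rho^au\|$, and put $W^s=W^{s,0}$. For $z\notin[0,\infty)$, put $T_z=(A-z)^{-1}$ and $\omega(z)=(1+|z|)/\operatorname{dist}(z,[0,\infty))$.

\begin{lemma}\label{L:res}
\begin{enumerate}[(a)]
\item For $P\in\mathcal P$ there is $t$ such that $P\colon W^{s+t,a+t}\to W^{s,a}$ is bounded for all $s,a$.
\item The operators $\ad_\rho^k(T_z)\colon W^s\to W^{s+1}$ and $T_z\colon W^{s,a}\to W^{s+1,a}$ are bounded by a constant times a power of $\omega(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tame operator $P$ of degree at most $\nu$ is bounded from $W^{s+1}$ to $W^s$. For $s\geq0$, apply Lemma~\ref{L:basic} to the tame operator $(1+A)^sP$. For $s<0$, take adjoints. In the same way, tame operators of degree zero, such as $\rho^{-1}$, are bounded on each $W^s$. Every tame operator is a sum of products of operators of these kinds, so (a) follows from \eqref{E:Ptame}.

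By the spectral theorem, $T_z\colon W^s\to W^{s+1}$ has norm $O(\omega(z))$. We have $\ad_\rho T_z=-T_z(\ad_\rho A)T_z$, and each $\ad_\rho^jA$ is tame of degree at most $\nu$. The first claim in (b) now follows from the Leibniz rule. For $a\geq0$, the second follows from
\begin{equation}\label{E:conj}
\rho^aT\rho^{-a}=\sum_{k=0}^a\binom ak\ad_\rho^k(T)\rho^{-k},
\end{equation}
and for $a<0$ by taking adjoints.
\end{proof}

\subsection{An algebra of smoothing operators}

A family $K$ of smoothing operators depending on $(x,\e)$ will be called \emph{moderate} if for all words $Y,Y'$ and all $a\geq0$ there is $a'$ such that $\rho^aYKY'\rho^{-a'}$ is bounded on $L^2$. Moderate families are closed under products and, by \eqref{E:Ptame}, under composition with $\mathcal P$ on either side. The function $\rho$ is bounded on the rescaled chart. Hence the Sobolev inequality in that chart shows that
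\begin{equation}\label{E:diag}
\e^nK(x,x)\quad\text{is bounded if $K$ is moderate.}
\end{equation}
Here kernels take values in densities, and their size is measured against $\mu$.

Let $\mathcal A$ be the set of families $K=K_\e$ of smoothing operators, independent of $x$ and smooth in $\e\in(0,1]$, such that for all $k\geq0$:
\begin{enumerate}[(i)]
\item $Y\ad_\rho^k(K)Y'$ is bounded on $L^2$ for all words $Y,Y'$;
\item $\delta^kK$ is moderate.
\end{enumerate}
By \eqref{E:conj}, condition (i) implies that $K$ itself is moderate. The definition does not refer to $A$, so it applies to both complexes at once.

\begin{lemma}\label{L:A}
\begin{enumerate}[(a)]
\item $\mathcal A$ is closed under sums, products, and composition with semiclassical operators.
\item If $\phi$ is a Schwartz function, then $\phi(A)\in\mathcal A$.
\item If $K\in\mathcal A$ is self-adjoint and $1+K\geq c>0$ for all $\e$, then $\log(1+K)\in\mathcal A$.
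\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Leibniz rule and \eqref{E:deltaP}.

For (b), let $\tilde\phi_l$ be an almost analytic extension of $(1+\lambda)^l\phi(\lambda)$ such that $\bar\partial\tilde\phi_l$ decays rapidly at infinity and at the real axis. The Helffer--Sj\"ostrand formula \cite[Chapter~8]{DS99} gives, for every $l$,
\begin{equation}\label{E:HS}
\phi(A)=\frac1\pi\int_\C\bar\partial\tilde\phi_l(z)\,T_{-1}^lT_z\,d^2z.
\end{equation}
By Lemma~\ref{L:res}(b), $\ad^k_\rho\phi(A)$ is bounded from $W^s$ to $W^{s+l}$ for all $s$ and $l$. This gives (i). Since $\delta T_z=-T_z(\delta A)T_z$, the operator $\delta^k(T_{-1}^lT_z)$ is a sum of products of more than $l$ resolvents and at most $k$ factors $\delta^jA\in\mathcal P$, $j\leq k$. By Lemma~\ref{L:res}, $\delta^k\phi(A)$ is therefore bounded from $W^{s+t,a+t}$ to $W^{s+l,a}$, where $t$ depends on $k$ but not on $l$. This gives (ii).

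For (c), write $(1+tK)^{-1}=1+K_t$ for $0\leq t\leq1$. By the Leibniz rule, all $\ad_\rho^k\bigl((1+tK)^{-1}\bigr)$ are bounded on $L^2$. Hence $K_t=-tK+t^2K(1+tK)^{-1}K$ satisfies (i), and is moderate. Condition (ii) follows by induction from
\[
\delta K_t=-t(1+K_t)(\delta K)(1+K_t).
\]
All bounds are uniform in $t$, and $\log(1+K)=\int_0^1K(1+K_t)\,dt$.
\end{proof}

\begin{lemma}\label{L:exp}
If $K\in\mathcal A$, then $\tr K(x,x)\sim\sum_{j\geq0}\e^{j-n}\alpha_j(x)$ uniformly on $M$, with smooth densities $\alpha_j$.
\end{lemma}

\begin{proof}
The field $\mathcal E$ vanishes at $x$ and has divergence $n$ there. Thus $[\nabla_{\mathcal E},K](x,x)=nK(x,x)$, and we obtain
\[
\partial_\e^k\bigl(\e^nK(x,x)\bigr)=\e^n(\delta^kK)(x,x).
\]
By \eqref{E:diag}, all $\e$-derivatives of $y_\e(x):=\e^n\tr K(x,x)$ are bounded. Taylor's formula at $\e=0$ yields the expansion, with continuous $\alpha_j$.

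It remains to show smoothness. By (i) and the Sobolev inequality, $\|y_\e\|_{C^l}=O(\e^{-rl})$. Given $j$ and $k$, a suitable linear combination $\tilde y_\e=\e^{-j}\sum_ic_iy_{\e/2^i}$ satisfies $\tilde y_\e=\alpha_j+O(\e^k)$. Then $\tilde y_\e-\tilde y_{\e/2}$ is $O(\e^k)$ in $C^0$ and $O(\e^{-j-2rl})$ in $C^{2l}$. By interpolation it is $O(\e)$ in $C^l$ if $k$ is large. Summing over dyadic $\e$ shows $\alpha_j\in C^l$.
\end{proof}

We call a family \emph{elementary} if it is a block matrix whose entries are given by fixed finite sums of products of the following kind. Each factor is a Schwartz function of $\Delta_\e$ or $\Delta^\dR_\e$, a projection onto one degree, or one of $d_\e,D_\e,L_\e$ and their adjoints. At least one factor in each product is a Schwartz function. By Lemma~\ref{L:A}, elementary families belong to $\mathcal A$.

\begin{proposition}\label{P:local}
If $K$ is elementary, then $\tr K(x,x)$ has a local expansion. If, moreover, for each set of data $K$ is self-adjoint and $1+K\geq c>0$, then the same holds for $\tr\log(1+K)(x,x)$.
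\end{proposition}

\begin{proof}
In view of Lemma~\ref{L:exp}, only the dependence on finite jets remains to be shown. Fix $k$, and consider data on $M$ and $M'$ which agree to sufficiently high order at a point $x$, after identifying neighborhoods. The coordinates $v$ are then privileged for both filtrations, which is all that was used above. We use them on both manifolds, with the same $\chi$ and $\rho$. An element of $\mathcal P$ supported in the chart can be regarded as acting on $M$, on $M'$, or from one to the other. For corresponding operators put
\[
\langle K\rangle:=\chi K-K'\chi,\qquad\text{so that}\qquad\langle K_1K_2\rangle=\langle K_1\rangle K_2+K_1'\langle K_2\rangle.
\]
By \eqref{E:diag}, it suffices to show that $\e^{-k}\langle K\rangle$ and $\e^{-k}\langle\log(1+K)\rangle$ are moderate for this $x$.

The coefficients of $d_\e,D_\e,L_\e$, their adjoints, and the two Laplacians depend on finite jets of the data. An operator of bounded order whose coefficients vanish to high order at $x$ has weight at most $-k$. Hence $\langle-\rangle$ maps each of these operators into $\e^k\mathcal P$.

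Put $P=\e^{-k}\langle A\rangle$. For each $s\geq0$ there is $t\geq0$ such that
\begin{equation}\label{E:transfer}
P\colon W^{t,a+t}(M)\to W^{s,a}(M'),\qquad P\colon W^{-s,a+t}(M)\to W^{-t,a}(M')
\end{equation}
are bounded for all $a\in\Z$. The first statement follows from Lemma~\ref{L:res}(a), since $Y'P\in\mathcal P$ for every word $Y'$ on $M'$. The second is dual to the first for $P^*$.

Now $\langle T_z\rangle=-T_z'\langle A\rangle T_z$. So, up to sign, $\e^{-k}\langle T_{-1}^lT_z\rangle$ is a sum of products consisting of $l_1$ resolvents on $M'$, the operator $P$, and $l_2$ resolvents on $M$, where $l_1+l_2=l+2$. If $l\geq2(s+t)$, then $l_2\geq s+t$ or $l_1\geq s+t$. Using the first or the second map in \eqref{E:transfer}, respectively, each product maps $W^{-s,a+t}(M)$ to $W^{s,a}(M')$ with a bound polynomial in $\omega(z)$. By \eqref{E:HS}, $\e^{-k}\langle\phi(A)\rangle$ is moderate. The product rule extends this to elementary $K$. For the logarithm, use $\langle K_t\rangle=-t(1+K_t')\langle K\rangle(1+K_t)$ and the integral formula in the proof of Lemma~\ref{L:A}(c).
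\end{proof}

\subsection{The contribution of small times}

Let $A_q$ be the restriction of $A$ to degree $q$, and define a density by meromorphic continuation,
\[
I(A_q)(x):=\frac\partial{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1t^{s-1}\tr e^{-tA_q}(x,x)\,dt.
\]

\begin{lemma}\label{L:small}
The density $I(A_q)$ has a local expansion.
\end{lemma}

\begin{proof}
For $A=\Delta_\e$, the expansion \eqref{E:heat} gives
\[
I(A_q)\sim\gamma_{\mathrm E}\tr p_{q,n}+\sum_{j\neq n}\frac{2\kappa}{j-n}\,\e^{j-n}\tr p_{q,j},
\]
where $\gamma_{\mathrm E}$ is Euler's constant. The coefficients depend on finite jets by Proposition~\ref{P:local}, applied to $e^{-A_q}$.

For $A=\Delta_\e^\dR$ we use finite propagation speed as in \cite{CGT82}. Let $\beta$ be an even cutoff function which equals one near zero, and write
\[
e^{-t\lambda}=\frac1{\sqrt{4\pi t}}\int_{\mathbb R}e^{-y^2/4t}\beta(y)\cos(y\sqrt\lambda)\,dy+\phi_t(\lambda).
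\]
Then $\phi_t=O(t^\infty)$ in the Schwartz space of $[0,\infty)$, so $\phi=\int_0^1\phi_t\,dt/t$ is a Schwartz function. The kernel at $(x,x)$ of the first summand, evaluated on $A_q$, only involves $A_q$ on a $g_\e$-ball whose radius is that of the support of $\beta$.

Use rescaled coordinates, orthonormal frames and half densities to regard $A_q$ as a symmetric operator on $B$. Embed $B$ in a flat torus and put $\hat A=\chi_1A_q\chi_1+\chi_2\Delta_{\mathrm{flat}}\chi_2$. Here $\chi_1^2+\chi_2^2=1$, and $\chi_1\in C^\infty_c(B)$ equals one near the origin. If the support of $\beta$ is small, then for all $(x,\e)$,
\[
I(A_q)(x)-\tr\phi(A_q)(x,x)=I(\hat A)(0)-\tr\phi(\hat A)(0,0).
\]
The right hand side is a multiple of $|du|=\e^{-n}|dv|$. For any smooth family of self-adjoint Laplace type operators on the torus, this multiple depends smoothly on the parameters \cite[Section~2.7]{BGV92}. Hence it is smooth in $(x,\e)$ up to $\e=0$, and each of its Taylor coefficients at $\e=0$ is determined by finitely many Taylor coefficients of $\hat A$. The latter only involve finite jets of the data at $x$. Finally, $\phi(A_q)$ is covered by Proposition~\ref{P:local}.
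\end{proof}

\section{Comparison with the Ray--Singer torsion}\label{S:comp}

In this section we prove Theorem~\ref{T:general}. We first reduce both torsions, up to local terms, to torsions of finite dimensional complexes. We then compare these by means of a mapping cone.

\subsection{Truncation}

Fix a smooth non-decreasing function $\theta$ with $\theta(\lambda)=\lambda$ for $\lambda\leq\frac12$ and $\theta(\lambda)=1$ for $\lambda\geq1$. Put $\vartheta(\lambda)=(\theta(\lambda)/\lambda)^{1/2}$, and define bounded differentials
\[
\tilde D_q=D_{\e,q}\,\vartheta(\Delta_\e)^{1/a_q},\qquad\tilde d=d_\e\,\vartheta(\Delta_\e^\dR).
\]
On the image of $D_{\e,q}^*$ we have $\tilde D_q^*\tilde D_q=\theta(\Delta_\e)^{1/a_q}$, and similarly for $\tilde d$. Let $V$ and $V^\dR$ be the sums of the eigenspaces of $\Delta_\e$ and $\Delta^\dR_\e$ with eigenvalues at most one. On their orthogonal complements, the Laplacians
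\[
\tilde\Delta=\tilde D\tilde D^*+\tilde D^*\tilde D,\qquad\tilde\Delta^\dR=\tilde d\tilde d^*+\tilde d^*\tilde d
\]
are the identity. Multiplying by a cutoff function of $A$ which equals one on $[0,1]$, we see that $\tilde\Delta-1$ and $\tilde\Delta^\dR-1$ are elementary.

The finite dimensional complexes $(V,\tilde D)$ and $(V^\dR,\tilde d)$ have the same harmonic elements as the original ones. This identifies their cohomology with $H^*(M;F)$. The $L^2$ inner products of $g_\e$ and $h$ thus induce norms $\|-\|_V$ and $\|-\|_{V^\dR}$ on $\sdet H^*(M;F)$.

The function
\[
\phi_0(\lambda)=\log\theta(\lambda)+\int_1^\infty e^{-t\lambda}\,\frac{dt}t
\]
extends to a Schwartz function on $[0,\infty)$ with $\phi_0(0)=-\gamma_{\mathrm E}$. We put
\[
Z(A_q):=I(A_q)+\tr\phi_0(A_q)(x,x).
\]
By Proposition~\ref{P:local} and Lemma~\ref{L:small}, this density has a local expansion.

\begin{lemma}\label{L:trunc}
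We have
\begin{align*}
\log\|-\|_{g_\e,h}&=\log\|-\|_V-\frac1{2\kappa}\sum_q(-1)^qN_q\int_MZ(\Delta_{\e,q}),\\
\log\|-\|_{\RS,g_\e,h}&=\log\|-\|_{V^\dR}-\frac12\sum_q(-1)^qq\int_MZ(\Delta^\dR_{\e,q}).
\end{align*}
\end{lemma}

\begin{proof}
Let $\det'$ denote the product of the non-zero eigenvalues. Splitting the Mellin integral at $t=1$ gives
\[
\zeta'_{A_q}(0)=\int_MZ(A_q)-\log{\det}'\theta(A_q).
\]
Put $y_q=\log\det'(\tilde D_q^*\tilde D_q)$. The usual formula for the torsion of a finite dimensional complex reads $\log\|-\|_V=\log|-|_{g_\e,h}-\frac12\sum(-1)^qy_q$. Moreover, $\log\det'\theta(\Delta_{\e,q})=a_{q-1}y_{q-1}+a_qy_q$. Since $a_q(N_{q+1}-N_q)=\kappa$, we get
\[
\sum_q(-1)^qN_q\log{\det}'\theta(\Delta_{\e,q})=-\kappa\sum_q(-1)^qy_q.
\]
Substituting in \eqref{E:def} proves the first formula. The second is the same computation with $\kappa=a_q=1$ and $N_q=q$.
\end{proof}

\subsection{The mapping cone}

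Fix a smooth function $\psi\colon[0,\infty)\to[0,1]$ which equals one on $[0,\frac14]$ and is supported in $[0,\frac12)$. Abbreviate $\psi_1=\psi(\Delta_\e)$ and $\psi_2=\psi(\Delta^\dR_\e)$, and put
\[
\Phi=\psi_2L_\e\psi_1,\qquad\Psi=\psi_1J_\e\psi_2.
\]
Since $\vartheta=1$ on the support of $\psi$, these are chain maps for $\tilde D$ and $\tilde d$. A harmonic element $u$ is mapped by $\Phi$ to a closed form with the same harmonic part as $L_\e u$. Hence $\Phi$ induces the identity on $H^*(M;F)$. Its cone has degree $q$ part $\Gamma^\infty(E^{q+1})\oplus\Omega^q(M;F)$, differential
\[
\mathbf d=\begin{pmatrix}-\tilde D&0\\\Phi&\tilde d\end{pmatrix},
\]
and Laplacian
\[
\Box=\mathbf d\mathbf d^*+\mathbf d^*\mathbf d=\begin{pmatrix}\tilde\Delta+\Phi^*\Phi&\Phi^*d_\e-D_\e\Phi^*\\d_\e^*\Phi-\Phi D_\e^*&\tilde\Delta^\dR+\Phi\Phi^*\end{pmatrix}.
\]
In particular, $\Box-1$ is elementary and vanishes on the orthogonal complement of $V\oplus V^\dR$.

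\begin{lemma}\label{L:gap}
There is $c>0$ such that $\Box\geq c$ for all $\e\in(0,1]$.
\end{lemma}

\begin{proof}
We construct a bounded contraction of the cone. Brackets denote graded commutators. Put
\[
\eta_1=D_\e^*(D_\e D_\e^*+D_\e^*D_\e)^{-1}(1-\psi_1^2),\qquad\eta_2=d_\e^*(\Delta_\e^\dR)^{-1}(1-\psi_2^2),
\]
and define $\tilde\eta_1,\tilde\eta_2$ in the same way using $\tilde D$ and $\tilde d$. These four operators have norm at most two, and
\[
[D_\e,\eta_1]=[\tilde D,\tilde\eta_1]=1-\psi_1^2,\qquad[d_\e,\eta_2]=[\tilde d,\tilde\eta_2]=1-\psi_2^2.
\]
From \eqref{E:HPL} we obtain $1-\Psi\Phi=[\tilde D,H_1]$ and $1-\Phi\Psi=[\tilde d,H_2]$, where
\[
H_1=\tilde\eta_1+\psi_1J_\e\eta_2L_\e\psi_1,\qquad H_2=\tilde\eta_2+\psi_2(Q_\e+L_\e\eta_1J_\e)\psi_2.
\]
In $\Phi,\Psi,H_1,H_2$, every semiclassical operator stands next to a factor $\psi_i$. So all four are bounded by Lemma~\ref{L:basic}. Now
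\[
H_0=\begin{pmatrix}-H_1&\Psi\\0&H_2\end{pmatrix}\qquad\text{satisfies}\qquad U:=[\mathbf d,H_0]=\begin{pmatrix}1&0\\H_2\Phi-\Phi H_1&1\end{pmatrix}.
\]
The operator $U$ commutes with $\mathbf d$ and has bounded inverse $2-U$. Thus $H=H_0U^{-1}$ is bounded and $[\mathbf d,H]=1$. It follows that
\[
\|u\|^2=\langle Hu,\mathbf d^*u\rangle+\langle H\mathbf du,u\rangle\leq\sqrt2\,\|H\|\,\|u\|\,\langle\Box u,u\rangle^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:general}}

The cone of $\Phi\colon V\to V^\dR$ is acyclic. It contains $V^\dR$ as a subcomplex, with quotient $V$ shifted by one. Multiplicativity of the torsion \cite[\S3]{Mi66} gives
\[
\log\frac{\|-\|_{V^\dR}}{\|-\|_V}=\frac12\sum_q(-1)^qq\,\tr\log\Box_q.
\]
Together with Lemma~\ref{L:trunc}, this yields the exact formula
\begin{equation}\label{E:exact}
\log\frac{\|-\|_{g_\e,h}}{\|-\|_{\RS,g_\e,h}}=\int_M\alpha_\e,
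\end{equation}
where
\[
\alpha_\e=\sum_q(-1)^q\Bigl(\frac q2Z(\Delta^\dR_{\e,q})-\frac{N_q}{2\kappa}Z(\Delta_{\e,q})-\frac q2\tr(\log\Box_q)(x,x)\Bigr).
\]
By Lemma~\ref{L:gap} and Proposition~\ref{P:local}, this density has a local expansion $\sum_j\e^{j-n}\alpha_j$. We define $\ell:=\alpha_n$.

Recall the anomaly formula \cite[Section~2.4]{H22}. If the $L^2$ inner product is changed to $\langle e^{2uB}-,-\rangle$, with $B$ a self-adjoint bundle map preserving degrees, then
\begin{equation}\label{E:anomaly}
\partial_u\log\|-\|_u=\int_M\str(Bp_{u,n}).
\end{equation}
Passing from $g$ to $g_\e$ corresponds to $B=N-\frac n2$ and $u=\log\e$. It multiplies $\Delta$ by a constant, which does not affect $p_n$. As $M$ has odd dimension, the Ray--Singer norm is independent of $\e$. So \eqref{E:exact} becomes
\[
\log R(g,F,h)+\log\e\int_M\str\bigl((N-\tfrac n2)p_n\bigr)\sim\sum_{j\geq0}\e^{j-n}\int_M\alpha_j.
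\]
Comparing constant terms gives $\log R=\int_M\ell$. The right hand side contains no logarithm, and $\int_M\str(p_n)$ is the Euler characteristic \cite[Section~2.2]{H22}, which vanishes. This proves \eqref{E:vanish}.

Replacing $g$ by $g_{\e'}$ replaces $\alpha_\e$ by $\alpha_{\e\e'}$, which has the same constant term. If $h$ is parallel, then $(F,h)$ is locally isomorphic to a trivial bundle. For the trivial bundle, all our operators are direct sums of $\rk(F)$ copies of those for the trivial line bundle. By locality, this proves the remaining assertion. \qed

\begin{remark}\label{R:even}
Equation~\eqref{E:exact} also holds in even dimensions. Let $p^\dR_\e$ denote the constant term in the heat expansion of $\Delta_\e^\dR$. By \eqref{E:anomaly} for the de~Rham complex,
\[
\log\frac{\|-\|_{\RS,g_\e,h}}{\|-\|_{\RS,g,h}}=-\int_M\int_\e^1\str\bigl((N-\tfrac n2)p_t^\dR\bigr)\frac{dt}t.
\]
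Rescaled coordinates show that $t^np_t^\dR$ is smooth on $[0,1]$, and it depends on a fixed finite jet of the data. So the inner integral has an expansion in powers of $\e$ and $\log\e$ whose constant term is local. Hence $\log(\|-\|_{g,h}/\|-\|_{\RS,g,h})$ is the integral of a local density in every dimension.
\end{remark}

\section{Generic rank two distributions in dimension five}\label{S:five}

We now let $M$ be a closed 5-manifold with a generic rank two distribution. Thus $n=10$ and $k_q=1,3,2,3,1$. After deducing Theorem~\ref{T:235}, we use the non-commutative residue to show that the local term is non-trivial.

\subsection{Proof of Theorem~\ref{T:235} and Corollary~\ref{C:unitary}}

The area density of $g|_{\mathcal D}$ is a scale for the parabolic geometry associated with $\mathcal D$. Its Weyl structure provides a natural splitting $S$, see \cite[Section~4.1]{H22} and \cite[Section~5.1]{CS09}. This splitting depends on a finite jet of $(\mathcal D,g)$ and does not change when the scale is multiplied by a constant. With this choice, Theorem~\ref{T:general} gives Theorem~\ref{T:235}. Part (a) of the corollary follows from it and the Cheeger--M\"uller theorem.

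For (b), we may apply an automorphism of $G$ and assume that the distribution is obtained by translating $\goe_{-1}$, see \cite[Lemma~4.1]{H22}. The dilations of $G$ then preserve it and carry $g$ to the metrics $g_\e$. By Theorem~\ref{T:235}, the value of $\ell$ at a point corresponding to the identity is invariant under dilations. As they act non-trivially on densities, this value is zero. By homogeneity, $\ell=0$. \qed

\subsection{Variation of the heat coefficients}

Define real numbers $z_q$ by $z_{-1}=0$ and
\[
z_{q-1}+z_q=\int_M\tr p_{q,10}.
\]
Since the Euler characteristic vanishes, $z_5=0$. If $\beta$ acts by a constant $\beta_q$ on $E^q$, then
\begin{equation}\label{E:beta}
\int_M\str(\beta p_{10})=\sum_{q=0}^4(-1)^q(\beta_q-\beta_{q+1})z_q.
\end{equation}
In particular, \eqref{E:vanish} reads
\begin{equation}\label{E:zrel}
3(z_1+z_3)=z_0+2z_2+z_4.
\end{equation}

We recall some facts on the Heisenberg calculus $\Psi^k$ from \cite{DH17} and \cite[Sections~3, 6 and 7]{DH20}. In exponential coordinates, the kernel of $T\in\Psi^k$ has an asymptotic expansion along the diagonal. For $k>-n$ its leading term, the principal symbol, is a family of homogeneous distributions of degree $-n-k$ on the osculating groups, smooth away from the origin. Multiplying the kernel by a smooth function which vanishes to order $j$ along the diagonal lowers the order by $j$. For $k\in\Z$, the function $\tr(T\Delta^{-s/2\kappa})$ is holomorphic for $\Re s>n+k$ and extends meromorphically with at most simple poles. Its residue at zero is the non-commutative residue $\tau(T)$. This is a trace, it does not depend on the choice of $\Delta$, and it vanishes on $\Psi^{-n-1}$ and on bundle maps. Powers of $\Delta$ are taken to vanish on its kernel.

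The orthogonal projection onto the image of $D_{q-1}$ is
\[
\Pi_q=(D_{q-1}D_{q-1}^*)^{a_{q-1}}\Delta_q^{-1}\in\Psi^0.
\]
For a real function $f$ we put $\sigma_q(f):=\tau([f,\Pi_q]^2)$. Note that $\sigma_0=\sigma_5=0$, since $\Pi_0=0$ and $1-\Pi_5$ is smoothing.

\begin{lemma}\label{L:second}
Suppose the $L^2$ inner product in degree $q$ is multiplied pointwise by $e^{2u\beta_qf}$. If $f$ is constant, then $z_q$ is independent of $u$. In general,
\[
k_q\,\partial_u^2\big|_{u=0}z_q=\beta_q^2\,\sigma_q(f)+\beta_{q+1}^2\,\sigma_{q+1}(f).
\]
\end{lemma}

\begin{proof}
Put $B=\beta f$. Equivalently, we keep the inner product and replace $D$ by $e^{uB}De^{-uB}$. We have $\partial_u\tr e^{-t\Delta_q}=-t\tr(\dot\Delta_qe^{-t\Delta_q})$. Both traces have expansions as in Lemma~\ref{L:exp}. These are locally uniform in $u$, because the estimate in Lemma~\ref{L:basic} is stable under small perturbations of the coefficients. Comparing constant terms and using the Mellin transform,
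\[
\partial_u(z_{q-1}+z_q)=-\tfrac1{2\kappa}\tau(\dot\Delta_q\Delta_q^{-1}).
\]
Moreover,
\begin{align*}
\partial_u(DD^*)&=BDD^*+DD^*B-2DBD^*,\\
\partial_u(D^*D)&=-BD^*D-D^*DB+2D^*BD.
\end{align*}
The operator $\Delta$ commutes with $D$ and $D^*$, and $(D_q^*D_q)^{a_q}\Delta_q^{-1}=1-\Pi_q$ modulo smoothing operators. Put $t_q=\tau(B\Pi_q)$. The trace property and $\tau(B|_{E^q})=0$ give
\[
\tau(\dot\Delta_q\Delta_q^{-1})=2a_{q-1}(t_{q-1}+t_q)+2a_q(t_q+t_{q+1}).
\]
By induction on $q$ we obtain, for all $u$,
\begin{equation}\label{E:first}
k_q\,\partial_uz_q=-(t_q+t_{q+1}).
\end{equation}
The trace property also gives $\tau(\Pi_{q+1})=\tau(1-\Pi_q)=-\tau(\Pi_q)$, so all $\tau(\Pi_q)$ vanish. This settles the case of constant $f$.

Now fix $q$, let $\Pi(u)$ be the projection $\Pi_q$ at parameter $u$, and put $\Pi=\Pi(0)$. The idempotent $P_u=e^{uB}\Pi e^{-uB}$ has the same image as $\Pi(u)$. This gives the Kerzman--Stein identity $\Pi(u)(1+P_u-P_u^*)=P_u$. Modulo $\Psi^{-11}$ we have $P_u=\sum_{j\leq10}\frac{u^j}{j!}\ad_B^j\Pi$, and $P_u-P_u^*\in\Psi^{-1}$. Solving by a finite geometric series, we see that modulo $\Psi^{-11}$, $\Pi(u)$ is a polynomial in $u$ with linear coefficient $(1-2\Pi)[B,\Pi]=B\Pi+\Pi B-2\Pi B\Pi$. Hence
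\[
\partial_u|_{u=0}t_q=2\tau(B^2\Pi)-2\tau(B\Pi B\Pi)=-\beta_q^2\sigma_q(f),
\]
and the lemma follows from \eqref{E:first}.
\end{proof}

\begin{lemma}\label{L:neg}
Let $\varphi$ be a real function such that $d\varphi|_{\mathcal D}$ is not identically zero. If $\lambda$ is sufficiently large, then
\[
\Sigma_q:=\sigma_q(\cos\lambda\varphi)+\sigma_q(\sin\lambda\varphi)<0,\qquad q=1,2,3,4.
\]
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_q$ and $U=e^{\mathbf i\lambda\varphi}$. By the trace property,
\[
\Sigma_q=\tau\bigl([U,\Pi][U^{-1},\Pi]\bigr)=2\tau\bigl((U\Pi U^{-1}-\Pi)\Pi\bigr)=2\sum_{j=1}^{10}\frac{(\mathbf i\lambda)^j}{j!}\tau\bigl(\ad^j_\varphi(\Pi)\Pi\bigr).
\]
The operator $C=\ad_\varphi^5\Pi\in\Psi^{-5}$ is skew-adjoint. Moving five commutators to the other factor, we find that the coefficient of $\lambda^{10}$ is $-\frac2{10!}\tau(C^*C)$. It remains to show $\tau(C^*C)>0$.

For real $s>0$, the number $\tr(C^*C\Delta^{-s/2\kappa})$ is the squared Hilbert--Schmidt norm of $C\Delta^{-s/4\kappa}$. Thus $\tau(C^*C)\geq0$. If equality holds, then these norms stay bounded as $s\to0$, and $C$ is Hilbert--Schmidt by Fatou's lemma. Let $k_x$ be the principal symbol of $\Pi$ at $x$. Up to sign, the leading term of the kernel of $C$ is $d\varphi_x(v_{-1})^5k_x(v)$, where $v_{-1}$ is the component of $v\in\mathfrak t_xM$ in $\mathcal D_x$. It is homogeneous of degree $-5=-n/2$. So it is not square integrable near the origin unless it vanishes, whereas the remainder is square integrable. Hence it suffices to show that $k_x$ is not supported at the origin, for any $x$.

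Suppose it were. Then, by homogeneity, the principal symbol of $\Pi$ at $x$ is an endomorphism $p$ of $E^q_x$. Let $\hat D_q$ denote the principal symbol of $D_q$, a matrix with entries in the enveloping algebra of $\goe$. From $D_q\Pi=0$ and $\Pi D_{q-1}=D_{q-1}$ we get $\hat D_qp=0$ and $p\hat D_{q-1}=\hat D_{q-1}$. The symbols act as the identity on $F_x$, so we may disregard $F$. None of $\hat D_0,\dotsc,\hat D_4$ is zero, for in a non-trivial character of $G$ they form an exact sequence of spaces of dimensions $1,2,3,3,2,1$.

By naturality, the proper subspace $\{w\in H^q(\goe):\hat D_qw=0\}$ is invariant under the graded automorphism group $\GL(\goe_{-1})$. But $H^q(\goe)$ is irreducible, also after complexification. Indeed, $H^1(\goe)=\goe_{-1}^*$, while $H^2(\goe)$ is a three dimensional subquotient of $\goe_{-1}^*\otimes\goe_{-3}^*$, hence $S^2\goe_{-1}^*$ up to a character. The cases $q=3,4$ follow by duality. So the subspace is zero, and $p=0$. This contradicts $\hat D_{q-1}\neq0$.
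\end{proof}

\subsection{Proof of Theorem~\ref{T:sharp}}

We first determine the dependence on $c$. Multiply $g$ by the constant $e^{2s_2}$ on $\mathfrak t^{-2}M$ and by $e^{2s_3}$ on $\mathfrak t^{-3}M$. For $q=1,\dotsc,5$, the monomials of weight $N_q$ in $\Lambda^q\goe^*$ have factors of weights
\[
(1),\qquad(1,3),\qquad(1,2,3),\qquad(1,2,3,3),\qquad(1,1,2,3,3),
\]
respectively. Hence the $L^2$ inner product in degree $q$ is multiplied by a constant $e^{2\beta_q}$, with $\beta_q-\beta_{q+1}=0,s_3,s_2,s_3,0$. By Lemma~\ref{L:second}, the numbers $z_q$ are independent of $c$. By \eqref{E:anomaly} and \eqref{E:beta}, $\log R$ changes by $s_2z_2-s_3(z_1+z_3)$. Taking $e^{2s_2}=c_2$ and $e^{2s_3}=c_2c_3$, and using \eqref{E:zrel}, we obtain
\begin{equation}\label{E:c}
\log R^c=\log R^{(1,1)}+\tfrac16\log(c_2/c_3^2)\,z_2-\tfrac16\log(c_2c_3)\,(z_0+z_4).
\end{equation}

The deformation $e^{-2uf}\gamma$ of the sub-Riemannian metric is of the type considered in Lemma~\ref{L:second}, with $\beta_q=N_q-5=-5,-4,-1,1,4,5$. So is the deformation $e^{2uf}h$, with $\beta_q=1$. Take $\varphi$ and $\lambda$ as in Lemma~\ref{L:neg}, and add the second derivatives at $u=0$ for $f=\cos\lambda\varphi$ and $f=\sin\lambda\varphi$. The result is:
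\[
\begin{array}{c|cc}
&z_2&z_0+z_4\\\hline
e^{-2uf}\gamma&\frac12(\Sigma_2+\Sigma_3)&16(\Sigma_1+\Sigma_4)\\[2pt]
e^{2uf}h&\frac12(\Sigma_2+\Sigma_3)&\Sigma_1+\Sigma_4
\end{array}
\]
By Lemma~\ref{L:neg}, all entries are non-zero and the matrix is invertible.

In particular, $z_2$ is not constant on the conformal class of $\gamma$, so $z_2\neq0$ for some $\gamma'$ in this class. Varying $c_2/c_3^2$ in \eqref{E:c} with $c_2c_3$ fixed proves (a).

Suppose $R^c$ and $R^{c'}$ are both constant on the conformal class. By \eqref{E:c}, so is $\log(R^{c'}/R^c)=y_1z_2+y_2(z_0+z_4)$, where $(y_1,y_2)$ is the image of $(\log(c_2'/c_2),\log(c_3'/c_3))$ under a fixed linear isomorphism. The first row of the matrix imposes a non-trivial linear condition on $(y_1,y_2)$, which proves (b). Under the assumption of (c), the second row applies as well. Then $y_1=y_2=0$, and $c=c'$. \qed

\end{document}
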